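\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\chamber}{\mathfrak{a}^{d}_{+}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Aura}{Aura}

\begin{document}

\title{A short proof of the aura bound for the uniform spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Mart\'inez Ramos proved that the \textit{uniform spectrum} of a H\"older bundle map over a transitive hyperbolic homeomorphism lies in an explicit enlargement of its \textit{Lyapunov spectrum}, called the aura. We give a short and elementary proof, with the same constant and in the same generality. Its main step is an inequality for the change in the singular values of a matrix product when one factor is replaced. No flags, projective estimates, adapted metrics or spectral decomposition are needed.
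\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents describe the growth of a linear cocycle along typical orbits of invariant measures. Properties such as domination, on the other hand, involve every orbit segment. Over a hyperbolic base, periodic orbits connect the two points of view, since they carry invariant measures and also shadow arbitrary segments.

Bochi and Mart\'inez Ramos \cite{BM26} made this connection quantitative. To a bundle map $\Phi$ with $d$-dimensional fibers they associate two subsets of the chamber
\begin{equation}
\chamber:=\{\xi\in\mathbb{R}^d:\xi_1\geq\dots\geq\xi_d\}.
\end{equation}
The \emph{Lyapunov spectrum} $\mathcal{L}(\Phi)$ collects the Lyapunov vectors of ergodic measures, and the larger \emph{uniform spectrum} $\mathcal{U}(\Phi)$ collects the limiting growth rates of singular values along arbitrary long segments. For $\gamma\geq1$ and a nonempty bounded set $S\subseteq\chamber$, let $\Aura_\gamma(S)$ consist of those $\xi\in\chamber$ that satisfy
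\begin{equation}\label{e.aura}
(1-\gamma)\sup_{\eta\in S}\langle b,\eta\rangle+\gamma\inf_{\eta\in S}\langle b,\eta\rangle
\leq\langle b,\xi\rangle\leq\sup_{\eta\in S}\langle b,\eta\rangle
\quad\text{for all }b\in\chamber .
\end{equation}
The main theorem of \cite{BM26}, stated below as Theorem~\ref{t.main}, is the inclusion
\begin{equation}
\mathcal{U}(\Phi)\subseteq\Aura_{\gamma_0}(\mathcal{L}(\Phi))
\end{equation}
for H\"older bundle maps over transitive hyperbolic homeomorphisms, with an explicit $\gamma_0$. It implies the domination criteria of Velozo Ruiz \cite{Vel20} and of DeWitt and Gogolev \cite{DG24}. Backes \cite{Bac25,Bac26} has obtained related criteria. We know of no earlier proof of the inclusion other than the original one.

Our outline is that of \cite{BM26}, which develops the one in \cite{DG24}. A segment of length $n$ is extended at both ends to length about $\gamma n$ and shadowed by a periodic orbit, and the added part is discarded by subadditivity. The difficulty is to compare the singular values along the two orbits. In \cite{BM26} this is done by moving a singular flag from one orbit to the other, following its images in both time directions with the gap metric, and estimating restricted determinants. A theorem on adapted Riemannian metrics is then needed to reach the constant $\gamma_0$.

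We replace all of this by one matrix inequality (Lemma~\ref{l.factor}) and a geometric series. An error in one factor of a product can be moved by conjugation to either end of the product, so its effect on the singular values is controlled by the distance to the \emph{nearer} end. Extending the segment improves the shadowing rate, measured from the nearer end, by the factor $\gamma$. For $\gamma>\gamma_0$ the errors are therefore summable. Moreover, the period matters only up to a bounded error. This removes the reduction to mixing maps, and with it the spectral decomposition and the study of the spectra of powers of $\Phi$.

Summing conjugated errors is a familiar device from the construction of holonomies; see \cite{BGV03} and \cite[Proposition~2.2]{KS10}. For fiber-bunched cocycles, holonomies give a comparison like our Lemma~\ref{l.compare}, as in \cite{Vel20} and \cite{Par20}. The point here is that the device can be applied directly to the singular values of a finite product, whether or not holonomies exist.

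\medskip
\noindent\textsc{Organization of the paper.} Section~\ref{s.spectra} defines the spectra and proves the classical upper bound in \eqref{e.aura}. Section~\ref{s.main} contains the statement and proof of the theorem, and Section~\ref{s.app} gives an application. The closing lemma is derived from the local product structure in Appendix~\ref{s.closing}. Beyond linear algebra and compactness, the proof of the theorem uses only the existence of Lyapunov exponents and the ergodic decomposition.

\section{The two spectra and the upper bound}\label{s.spectra}

\subsection{Definitions}
Let $T$ be a homeomorphism of a compact metric space $X$, and let $\mathbb{E}$ be a real vector bundle of rank $d$ over $X$ with a continuous Riemannian metric. A \emph{bundle map} $\Phi$ covering $T$ is a continuous family of linear isomorphisms $\Phi_x\colon\mathbb{E}_x\to\mathbb{E}_{Tx}$. We write $\Phi^n_x:=\Phi_{T^{n-1}x}\cdots\Phi_x$.

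For an isomorphism $A$ with singular values $\sigma_1(A)\geq\dots\geq\sigma_d(A)$, put
\begin{equation}
\kappa(A):=(\log\sigma_1(A),\dots,\log\sigma_d(A)),\qquad
\cn(A):=\norm{A}\norm{A^{-1}}=\frac{\sigma_1(A)}{\sigma_d(A)}.
\end{equation}
The min-max formula for singular values gives
\begin{equation}\label{e.minmax}
\sigma_j(GAH)\leq\norm{G}\,\sigma_j(A)\,\norm{H}.
\end{equation}

If $\nu$ is an ergodic invariant probability measure, then $\frac1n\kappa(\Phi^n_x)$ converges $\nu$-almost everywhere to a constant vector $\lambda(\nu)$, by the Furstenberg--Kesten theorem. The set of these vectors is $\mathcal{L}(\Phi)$. The set of all limits of sequences $\frac1{n_j}\kappa(\Phi^{n_j}_{x_j})$, with $x_j\in X$ and $n_j\to\infty$, is $\mathcal{U}(\Phi)$. It is compact and contains $\mathcal{L}(\Phi)$.

\subsection{Subadditivity}
Given $b\in\chamber$, let
\begin{equation}\label{e.F}
F_n(x):=\langle b,\kappa(\Phi^n_x)\rangle,\qquad
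\lambda_b^\top:=\sup_{\eta\in\mathcal{L}(\Phi)}\langle b,\eta\rangle,\qquad
\lambda_b^\bot:=\inf_{\eta\in\mathcal{L}(\Phi)}\langle b,\eta\rangle .
\end{equation}
The functions $F_n/n$ are continuous and uniformly bounded. Since
\[
\langle b,\kappa(A)\rangle=\sum_{j<d}(b_j-b_{j+1})\log\norm{\Lambda^jA}+b_d\log\lvert\det A\rvert
\]
and $b_j\geq b_{j+1}$, we have $F_{n+k}\leq F_n+F_k\circ T^n$.

The next statement is a case of the semi-uniform subadditive ergodic theorem \cite{Sch98,SS00}; see also \cite[Theorem~A.3]{Mor13}. We include the usual proof.

\begin{prop}\label{p.upper}
For every $b\in\chamber$, we have $\max_X F_n\leq n\lambda_b^\top+o(n)$.
\end{prop}

\begin{proof}
Fix $k$. Cut an orbit segment into blocks of length $k$ and two shorter end pieces. Using subadditivity and averaging over the $k$ possible offsets, we get
\[
F_n(x)\leq\frac1k\sum_{i=0}^{n-1}F_k(T^ix)+O_k(1).
\]
Let $x_n$ maximize $F_n$. Along some subsequence, $F_n(x_n)/n$ tends to its upper limit $\beta$ and the measures $\frac1n\sum_{i<n}\delta_{T^ix_n}$ tend to an invariant measure $\mu$. Hence $\beta\leq\frac1k\int F_k\,d\mu$ for all $k$. By bounded convergence, as $k\to\infty$ the right side tends to the average of $\langle b,\lambda(\nu)\rangle$ over the ergodic components $\nu$ of $\mu$. So $\beta\leq\lambda_b^\top$.
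\end{proof}

Put $\Delta:=\max_{\xi\in\mathcal{U}(\Phi)}(\xi_1-\xi_d)\geq0$. The proposition, applied to $b=e_1-e_d$, shows that for each $K>\Delta$,
\begin{equation}\label{e.cn}
\cn(\Phi^n_x)=O(e^{Kn})\quad\text{uniformly in }x\in X\text{ and }n\geq0 .
\end{equation}

\section{The lower bound for the uniform spectrum}\label{s.main}

\subsection{Hyperbolic homeomorphisms and H\"older bundle maps}
We need only one property of a hyperbolic homeomorphism $T$ with constant of expansion $\tau>0$. There are $c\geq1$ and $\rho>0$ such that, whenever $\dist(u,v)\leq\rho$, some point $w=[u,v]$ satisfies
\begin{equation}\label{e.bracket}
\max\{\dist(T^{-i}w,T^{-i}u),\ \dist(T^iw,T^iv)\}\leq ce^{-\tau i}\dist(u,v)\quad\text{for all }i\geq0 .
\end{equation}
Indeed, the definition in \cite{BM26} provides a point $w$ in the local unstable set of $u$ and the local stable set of $v$, within $c\dist(u,v)$ of both. It also requires $T^{-1}$ and $T$ to contract local unstable and local stable sets, respectively, by the factor $e^{-\tau}$.

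As usual, $T$ is \emph{topologically transitive} if for all nonempty open sets $U,V$ there is $j\geq1$ with $T^jU\cap V\neq\emptyset$. We will use the following form of the Anosov closing lemma, proved in Appendix~\ref{s.closing}.

\begin{lemma}\label{l.closing}
Suppose that $T$ is topologically transitive and satisfies \eqref{e.bracket}. There is a constant $C$ such that, for all $x\in X$ and all integers $N\geq C$, some periodic point $p=T^mp$ with $N<m\leq N+C$ satisfies
\begin{equation}
\dist(T^ix,T^ip)\leq Ce^{-\tau\min\{i,N-i\}}\quad\text{for }0\leq i\leq N.
\end{equation}
\end{lemma}

Let $\theta>0$. A \emph{$\theta$-H\"older bundle} comes with a finite open cover $\{U_a\}$ of $X$ and trivializations $h_a(x)\colon\mathbb{R}^d\to\mathbb{E}_x$, for $x\in U_a$, whose transition functions are $\theta$-H\"older. For a \emph{$\theta$-H\"older bundle map} $\Phi$, each matrix function $h_{a'}(Tx)^{-1}\Phi_xh_a(x)$ is $\theta$-H\"older on $U_a\cap T^{-1}U_{a'}$.

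\subsection{Statement of the theorem}

\begin{theorem}[Bochi and Mart\'inez Ramos]\label{t.main}
Let $\Phi$ be a $\theta$-H\"older bundle map over a topologically transitive hyperbolic homeomorphism whose constant of expansion is $\tau$. Then
\begin{equation}
\mathcal{U}(\Phi)\subseteq\Aura_{\gamma_0}(\mathcal{L}(\Phi)),\quad\text{where }\gamma_0:=\max\Big\{1,\frac{\Delta}{\tau\theta}\Big\}.
\end{equation}
\end{theorem}

In \cite{BM26} it is also assumed that the algebra of $\theta$-H\"older functions on $X$ is normal. We will not need this assumption.

\subsection{Singular values along nearby orbits}
We first change a single factor in a product.

\begin{lemma}\label{l.factor}
For all $A,B,P,Q\in\mathrm{GL}(d,\mathbb{R})$,
\[
\norm{\kappa(PBQ)-\kappa(PAQ)}_\infty\leq
\max\{\norm{A^{-1}},\norm{B^{-1}}\}\,\norm{B-A}\,\min\{\cn P,\cn Q\}.
\]
\end{lemma}

\begin{proof}
With $E:=B-A$, we have
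\[
PBQ=(I+PEA^{-1}P^{-1})\,PAQ=PAQ\,(I+Q^{-1}A^{-1}EQ).
\]
By \eqref{e.minmax}, it follows that
\[
\sigma_j(PBQ)/\sigma_j(PAQ)\leq1+\norm{A^{-1}}\norm{E}\min\{\cn P,\cn Q\}.
\]
Take logarithms, use $\log(1+t)\leq t$, and exchange the roles of $A$ and $B$.
\end{proof}

Changing the factors one after another gives the comparison we need.

\begin{lemma}\label{l.compare}
Let $\Phi$ be $\theta$-H\"older, and fix $\alpha>\Delta/\theta$ and $C>0$. Suppose that
\begin{equation}\label{e.close}
\dist(T^ix,T^ip)\leq Ce^{-\alpha r_i}\quad\text{for }0\leq i\leq n,\quad\text{where }r_i:=\min\{i,n-i\}.
\end{equation}
Then $\kappa(\Phi^n_p)=\kappa(\Phi^n_x)+O(1)$, with a bound independent of $x$, $p$ and $n$.
\end{lemma}

\begin{proof}
Shrink the cover $\{U_a\}$ so that the trivializations and their inverses are bounded. For each $i$, choose charts at $T^ix$ and $T^ip$, using the same chart for both points whenever possible. Let $A_i$ and $B_i$ be the matrices of $\Phi_{T^ix}$ and $\Phi_{T^ip}$ in these charts. These matrices and their inverses are uniformly bounded, and
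\[
\norm{B_i-A_i}=O(e^{-\theta\alpha r_i}).
\]
If the charts agree at times $i$ and $i+1$, this estimate is H\"older continuity. Otherwise one of the two distances is at least the Lebesgue number of the cover, so $r_i=O(1)$ and the estimate is trivial. By \eqref{e.minmax}, writing an iterate of $\Phi$ in charts changes its $\kappa$ by only $O(1)$.

For $0\leq i\leq n$, let $M_i:=A_{n-1}\cdots A_i\,B_{i-1}\cdots B_0$. Thus $M_0$ represents $\Phi^n_x$ and $M_n$ represents $\Phi^n_p$. For $i<n$ we have $M_i=PA_iQ$ and $M_{i+1}=PB_iQ$, where $P$ represents $\Phi^{n-i-1}_{T^{i+1}x}$ and $Q$ represents $\Phi^i_p$. Fix $K$ with $\Delta<K<\theta\alpha$. Then $\min\{\cn P,\cn Q\}=O(e^{Kr_i})$ by \eqref{e.cn}, so Lemma~\ref{l.factor} gives
\[
\norm{\kappa(M_{i+1})-\kappa(M_i)}_\infty=O(e^{-(\theta\alpha-K)r_i}).
\]
Since $r_i$ takes each integer value at most twice, the sum over $i$ is $O(1)$.
\end{proof}

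\subsection{Proof of Theorem~\ref{t.main}}
Fix $b\in\chamber$ and $\gamma>\gamma_0$, and use the notation \eqref{e.F}. Let $x\in X$ and let $n$ be large. All error terms below are uniform in $x$.

Put $\ell:=\lceil(\gamma-1)n/2\rceil$. Apply Lemma~\ref{l.closing} to $T^{-\ell}x$ with $N=n+2\ell$, and let $p$ be the image under $T^\ell$ of the resulting periodic point. Then $T^mp=p$ with $m=\gamma n+O(1)$ and $m>n$. Since $r_i\leq n/2$, we have $\ell\geq(\gamma-1)r_i$, and hence
\begin{equation}
\dist(T^ix,T^ip)\leq Ce^{-\tau(\ell+r_i)}\leq Ce^{-\gamma\tau r_i}\quad\text{for }0\leq i\leq n .
\end{equation}
As $\gamma\tau>\Delta/\theta$, Lemma~\ref{l.compare} yields $F_n(p)=F_n(x)+O(1)$.

The orbit of $p$ carries an ergodic measure, so subadditivity gives
\[
\lambda_b^\bot\leq\lim_{k\to\infty}\frac{F_{km}(p)}{km}\leq\frac{F_m(p)}{m}.
\]
Together with Proposition~\ref{p.upper}, this shows that
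\begin{equation}
m\lambda_b^\bot\leq F_n(p)+F_{m-n}(T^np)\leq F_n(x)+(m-n)\lambda_b^\top+o(n).
\end{equation}
Divide by $n$, and use Proposition~\ref{p.upper} once more for the upper bound:
\begin{equation}\label{e.final}
(1-\gamma)\lambda_b^\top+\gamma\lambda_b^\bot-o(1)\leq\frac{F_n(x)}{n}\leq\lambda_b^\top+o(1).
\end{equation}
Therefore $(1-\gamma)\lambda_b^\top+\gamma\lambda_b^\bot\leq\langle b,\xi\rangle\leq\lambda_b^\top$ for every $\xi\in\mathcal{U}(\Phi)$. Letting $\gamma$ decrease to $\gamma_0$ completes the proof. \qed

\section{An application to domination}\label{s.app}

By a theorem of Bochi and Gourmelon \cite[Theorem~A]{BG09}, $\Phi$ has a dominated splitting of index $k$ exactly when $\sigma_{k+1}(\Phi^n_x)/\sigma_k(\Phi^n_x)$ decays exponentially in $n$, uniformly in $x$. By compactness, this means that $\xi_k>\xi_{k+1}$ throughout $\mathcal{U}(\Phi)$. The following quantitative form of the DeWitt--Gogolev criterion appears in \cite{BM26} with $2^{k+1}+2^k-2$ in place of $4k$.

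\begin{corollary}
In the setting of Theorem~\ref{t.main}, let $\lambda\in\chamber$ and $\delta>0$ be such that $\norm{\eta-\lambda}_\infty\leq\delta$ for all $\eta\in\mathcal{L}(\Phi)$. If $\lambda_k-\lambda_{k+1}>4k\gamma_0\delta$, then $\Phi$ admits a dominated splitting of index $k$.
\end{corollary}

\begin{proof}
For $\xi\in\mathcal{U}(\Phi)$, put $s_j:=\sum_{i\leq j}(\xi_i-\lambda_i)$, with $s_0=0$. Theorem~\ref{t.main}, with $b=e_1+\dots+e_j$ in \eqref{e.aura}, gives $(1-2\gamma_0)j\delta\leq s_j\leq j\delta$. Hence
\[
\xi_k-\xi_{k+1}=\lambda_k-\lambda_{k+1}+2s_k-s_{k-1}-s_{k+1}\geq\lambda_k-\lambda_{k+1}-4k\gamma_0\delta>0. \qedhere
\]
\end{proof}

\appendix

\section{The closing lemma}\label{s.closing}

Shadowing by repeated use of the bracket is classical; see \cite[Chapter~3]{Bow75}. In \cite[Appendix~B]{BM26}, the jump of a periodic pseudo-orbit is moved half a period away, and a Lipschitz shadowing theorem is then applied. We repeat that move instead.

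\begin{proof}[Proof of Lemma~\ref{l.closing}]
We first find an orbit that almost closes. Let $\varepsilon:=\rho/(2c+1)$. Apply transitivity to the pairs in a finite cover of $X$ by nonempty open sets of diameter at most $\varepsilon$. This gives a point $z$ and an integer $j\geq1$, bounded independently of $x$ and $N$, with $\dist(z,T^Nx)\leq\varepsilon$ and $\dist(T^jz,x)\leq\varepsilon$. Put $m:=N+j$ and $y:=T^{-N}[T^Nx,z]$. By \eqref{e.bracket},
\begin{equation}\label{e.xy}
\dist(T^iy,T^ix)\leq c\varepsilon e^{-\tau(N-i)}\quad\text{for }0\leq i\leq N,
\end{equation}
and
\[
\dist(T^my,y)\leq\dist(T^my,T^jz)+\dist(T^jz,x)+\dist(x,y)\leq(2c+1)\varepsilon=\rho .
\]

Call an $m$-periodic sequence $(y_i)_{i\in\mathbb{Z}}$ a \emph{$\delta$-loop}, with jump at time $t$, if $y_i=Ty_{i-1}$ for $i\not\equiv t\pmod m$ and $\dist(Ty_{t-1},y_t)\leq\delta$. When $\delta\leq\rho$, the point $w:=[Ty_{t-1},y_t]$ satisfies
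\begin{equation}\label{e.loop}
\dist(T^iw,y_{t+i})\leq c\delta e^{-\tau|i|}\quad\text{for }|i|<m.
\end{equation}
Replace $y_{t+i}$ by $T^iw$ for $-m/2\leq i<m/2$, and extend periodically. The only jump of the new sequence is between $T^{\lceil m/2\rceil}w$ and $T^{-\lfloor m/2\rfloor}w$. By \eqref{e.loop}, both points are close to $y_{t+\lceil m/2\rceil}=y_{t-\lfloor m/2\rfloor}$, and the new sequence is a $q\delta$-loop with $q:=2ce^{-\tau\lfloor m/2\rfloor}$. No term has moved by more than $c\delta$.

For large $N$ we have $q\leq1/2$. Iterate this operation, starting from the $\rho$-loop that repeats $y,Ty,\dots,T^{m-1}y$ and has its jump at time $0$. The displacements are summable and the jumps tend to zero, so the loops converge to the orbit of a point $p=T^mp$. Use \eqref{e.loop} for the first step. The later steps move each term by at most $c\rho(q+q^2+\cdots)\leq2c\rho q$ in total. Thus, for $0\leq i<m$,
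\[
\dist(T^ip,T^iy)\leq c\rho e^{-\tau\min\{i,m-i\}}+2c\rho q\leq(c+4c^2)\rho\,e^{-\tau\min\{i,m-i\}}.
\]
Since $m>N$, adding \eqref{e.xy} proves the lemma.
\end{proof}

\end{document}
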